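\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Energy flux and active regions: a short proof of the accumulation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cheskidov and Shvydkoy proved that the energy flux of an Onsager-critical solution to the Euler equations accumulates on the set of points covered by infinitely many generations of active eddies. We derive this theorem from one application of H\"older's inequality, with no truncation of the flux and no analysis of cases. The argument also gives an explicit bound, at every scale, on the flux that passes outside the active regions. We include short proofs of the accompanying results on the size of these regions and on the singular set.
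\end{abstract}

\section{Introduction}

In Kolmogorov's picture of fully developed turbulence, eddies of every size fill the whole fluid domain. Measurements of high order structure functions, such as those of Anselmet et al.\ \cite{anselmet}, point to a sparser cascade (see \cite{Frisch}). The $\beta$-model of Frisch, Sulem, and Nelkin \cite{fsn} accounts for this intermittency by postulating that the energy is carried through the scale $\ell$ by active eddies, which take up a fraction $(\ell/L)^{3-D}$ of a box of size $L$. As $\ell\to0$ the cascade settles on a set of dimension $D$.

Cheskidov and Shvydkoy \cite{cs} turned this picture into a theorem. Let $u=\sum_q u_q$ be the Littlewood-Paley decomposition of the velocity, let $\la_q=2^q/L$, and let $\av{\cdot}$ denote the space-time average. They call an eddy of generation $q$ active if its speed exceeds the threshold
\[
\theta_q=\s_q\frac{\av{|u_q|^3}}{\av{|u_q|^2}},
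\]
where $\s_q$ decreases slowly to zero. The active eddies form a region $A_q$, and the sets $G_n=\bigcup_{p\ge n}A_p$ decrease to $A=\limsup A_q$. Their main result, \cite[Theorem 4.3]{cs}, concerns the density $\pi_q$ of the energy flux. It says that if $\ebar=\sup_q\la_q\av{|u_q|^3}$ is finite, then
\begin{equation}\label{e:intro}
\lim_{q\to\infty}\av{\one_{G_n^c}|\pi_q|}=0\qquad\text{for every } n\geq 1.
\end{equation}

The proof in \cite{cs} begins with a localization lemma, which approximates $\pi_q$ by the sum of the triads lying within $K$ shells of $q$. In each such triad the factor of largest energy is bounded pointwise, and the other two in $L^2$. This leads to three cases, one of which requires pointwise control of $\nabla u_p$ through the atomic decomposition. Finally one sends $q\to\infty$ and then $K\to\infty$. We know of no other proof. The later work \cite{cs-vol} extends active volumes and thresholds to the multifractal setting and refers to \cite{cs} for the concentration of the cascade. The results of De Rosa and Isett \cite{di} and De Rosa et al.\ \cite{ddii} go in another direction, deducing anomalous scaling from lower dimensional dissipation.

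Our purpose is to show that all of these steps can be omitted. Every triad in $\pi_q$ contains a factor $u_p$ with $p\ge q$. We attach the indicator of $G_n^c$ to this factor alone and measure all three factors in $L^3$. By the choice of the threshold, restricting $u_p$ to $A_p^c$ reduces its $L^3$-norm by a factor of order $\s_p^{1/3}$. This gain does not depend on the other two members of the triad, so there are no energies to compare, and all the triads can be summed at once. We obtain the following results:
\begin{itemize}
\item[-] The bound $\av{\one_{G_n^c}|\pi_q|}\le C\ebar\,\s_q^{1/3}$ holds for all $q\ge n\geq 1$. It contains \eqref{e:intro}, supplies a rate, and is uniform in $n$ (Theorem~\ref{t:main});
\item[-] The same use of H\"older's inequality confines the flux to the Onsager-singular part of $A$, which is \cite[Theorem 4.5]{cs} (Theorem~\ref{t:finer});
\item[-] For general fields the exponent $1/3$ in the uniform bound is the best possible (Section~\ref{s:ex}).
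\end{itemize}

The proof of Theorem~\ref{t:main} uses only Lemmas~\ref{l:passive} and~\ref{l:flux}, each proved below in a few lines. Both have antecedents. The first is the computation by which \cite{cs} shows that $A_q$ carries most of the $L^3$-mass of $u_q$; it is not applied to the flux there. The second is the H\"older-Bernstein estimate of Constantin, E, and Titi \cite{cet} and Cheskidov et al.\ \cite{ccfs}, which also opens the proof of \cite[Lemma 4.1]{cs}, with an indicator function inserted. Our contribution is the observation that these two facts already imply the theorem.

For completeness we also prove the bounds of \cite[Theorem 3.2]{cs} on the measure of $A_q$ and the dimension of $A$ (Theorem~\ref{t:active}). They are not needed for \eqref{e:intro}. No result of \cite{cs} is assumed anywhere in the paper.

\section{Eddies and active volumes}

The definitions in this and the following two sections are those of \cite{cs}.

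\subsection{Fourier analysis on the periodic box}

Let $\T^3_L$ be the torus of side $L$ and let $\Omega_T=[0,T]\times\T^3_L$. Complements are taken in $\Omega_T$. Averages and norms are taken in both space and time:
\[
\av{g}=\frac1{TL^3}\int_{\Omega_T}g\,dx\,dt,\qquad \|g\|_r=\av{|g|^r}^{1/r}.
\]
Put $\la_q=2^q/L$ and $\ell_q=1/\la_q$. Choose a radial cutoff $0\le\chi\in C_0^\infty(\{|\xi|<1\})$ equal to $1$ for $|\xi|\le1/2$, and let $h$ be the Schwartz function on $\R^3$ with $\int h(y)e^{-2\pi i\xi\cdot y}dy=\chi(\xi/2)-\chi(\xi)$. A field $u\in L^2(\Omega_T)$ splits as $u=\sum_{q\ge-1}u_q$, where $u_{-1}$ is the spatial mean of $u$ and
\begin{equation}\label{e:LP}
u_q(t,x)=\int_{\R^3}h(y)\,u(t,x-\ell_qy)\,dy,\qquad q\ge0.
\end{equation}
We write $u_{<q}=\sum_{p=-1}^{q-1}u_p$. Since the frequencies of $u_q$ lie in the ball $|\xi|\le2\la_q$, its spatial derivatives obey the classical Bernstein inequality
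\begin{equation}\label{e:bern}
\|\partial^\beta u_q\|_3\le C_\beta\la_q^{|\beta|}\|u_q\|_3 .
\end{equation}

Throughout the paper $u\in L^2(\Omega_T)$ is a vector field such that $\|u_q\|_3<\infty$ for each $q$, so that the thresholds are defined. This is automatic if $u$ belongs to the class $C_w([0,T];L^2(\T^3_L))$ of weakly continuous fields, because $u_q$ is then a trigonometric polynomial with coefficients continuous in $t$.

\subsection{Eddy speeds and volumes}

For $q\ge0$ and $k\in(\Z/2^q\Z)^3$ consider the subsets of $\T^3_L$
\[
Q_{qk}=\ell_qk+[0,\ell_q)^3,\qquad Q^*_{qk}=\bigcup_{|k'-k|<3}Q_{qk'} .
\]
Each $Q^*_{qk}$ consists of at most $125$ cubes and has diameter at most $9\ell_q$. For a given $q$, each point belongs to at most $125$ of these sets. Fix a smooth mollifier $\eta$ supported in the unit ball, with $\int\eta=1$, and put $\psi_{qk}(x)=\int\eta(y)\one_{Q_{qk}}(x-\ell_qy)\,dy$. Then
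\begin{equation}\label{e:psi}
\sum_k\psi_{qk}=1,\qquad \psi_{qk}=0\ \text{ outside }Q^*_{qk},\qquad |\partial^\beta\psi_{qk}|\le C_\beta\la_q^{|\beta|}.
\end{equation}
The field $\psi_{qk}u_q$ represents an eddy of size $\ell_q$. Given an integer $M>1$, its speed is the atomic coefficient
\begin{equation}\label{e:speed}
s_{qk}(t)=\max_{|\beta|\le M}\ \ell_q^{|\beta|}\sup_x|\partial^\beta(\psi_{qk}u_q)(t,x)| .
\end{equation}
The active volumes $V_q$ and the dimensions $D_q$, $D$ are defined by
\[
V_q=L^3\frac{\av{|u_q|^2}^3}{\av{|u_q|^3}^2},\qquad 2^{qD_q}=\frac{V_q}{\ell_q^{3}}\quad(q\ge1),\qquad D=\limsup_{q\to\infty}D_q .
\]
Constants implied by the signs $\lesssim$, $\gtrsim$, $\sim$ depend only on $\chi$, $\eta$, and $M$.

\section{Active regions}

Let $\s_q>0$ decrease to zero, with $q^{-1}\log\s_q\to0$, and let $\theta_q=\s_q\av{|u_q|^3}/\av{|u_q|^2}$. If $u_q=0$ we put $\theta_q=V_q=0$ and $D_q=-\infty$; the estimates of this section are trivial for such $q$.

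\begin{definition}
The eddy $(q,k)$ is \emph{active} at time $t$ if $s_{qk}(t)>\theta_q$. The \emph{active region} $A_q$ is the set of all $(t,x)$ such that $x\in Q^*_{qk}$ for some eddy $(q,k)$ active at time $t$. We set
\[
G_n=\bigcup_{p\ge n}A_p,\qquad A=\bigcap_{n\ge1}G_n=\limsup_{q\to\infty}A_q .
\]
\end{definition}

The next lemma is the only property of the active regions needed for the flux.

\begin{lemma}\label{l:passive}
For all $q\ge0$ we have $\|\one_{A_q^c}u_q\|_3^3\le125\,\s_q\|u_q\|_3^3$.
\end{lemma}

\begin{proof}
At a point of $A_q^c$ the sum $u_q=\sum_k\psi_{qk}u_q$ has at most $125$ nonzero terms, and none of them is active. So $|u_q|\le125\,\theta_q$ there, and
\[
\av{\one_{A_q^c}|u_q|^3}\le125\,\theta_q\av{|u_q|^2}=125\,\s_q\av{|u_q|^3}. \qedhere
\]
\end{proof}

We now estimate the size of the active regions. As in \cite{cs}, we count active eddies by Chebyshev's inequality. The Sobolev embedding takes the place of the atomic characterization of $L^3$-norms, and one convergent series handles both signs of $D$. Let $A(t)$ denote the time slice of $A$.

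\begin{theorem}[{\cite[Theorem 3.2]{cs}}]\label{t:active}
For all $q\geq 0$,
\begin{gather}
|A_q|\lesssim\s_q^{-3}V_qT,\label{e:measure}\\
(1-125\,\s_q)\int_{\Omega_T}|u_q|^3\,dx\,dt\le\int_{A_q}|u_q|^3\,dx\,dt\le\int_{\Omega_T}|u_q|^3\,dx\,dt .\label{e:mass}
\end{gather}
For almost every $t$, the set $A(t)$ has Hausdorff dimension at most $D$ if $D\ge0$, and is empty if $D<0$.
\end{theorem}

\begin{proof}
The bounds \eqref{e:mass} restate Lemma~\ref{l:passive}. Next, apply the Leibniz rule and \eqref{e:psi} in \eqref{e:speed}, and use the embedding $W^{2,3}((0,1)^3)\subset L^\infty$, rescaled to each cube of $Q^*_{qk}$. This gives
\[
\ell_q^3\,s_{qk}(t)^3\lesssim\sum_{|\beta|\le M+2}\ell_q^{3|\beta|}\int_{Q^*_{qk}}|\partial^\beta u_q(t,x)|^3\,dx .
\]
Let $N_q(t)$ be the number of active eddies of generation $q$. Summing in $k$, integrating in $t$, and using \eqref{e:bern}, we find
\begin{equation}\label{e:count}
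\ell_q^3\int_0^TN_q\,dt\le\frac{\ell_q^3}{\theta_q^{3}}\int_0^T\sum_ks_{qk}^3\,dt\lesssim\frac{TL^3\av{|u_q|^3}}{\theta_q^3}=\s_q^{-3}V_qT .
\end{equation}
Since $|Q^*_{qk}|\le125\,\ell_q^3$, this proves \eqref{e:measure}.

Let $d>D$. As $\s_q^{-3}$ grows subexponentially, the sum $C(d)=\sum_{q\ge1}\s_q^{-3}2^{q(D_q-d)}$ is finite. By \eqref{e:count},
\[
\int_0^T\sum_{q\ge1}2^{-qd}N_q(t)\,dt\lesssim C(d)\,T,
\]
so the series under the integral converges for almost every $t$. Fix such a $t$. If $D<0$, we may take $d=0$; then the integers $N_q(t)$ vanish for large $q$, and $A(t)=\emptyset$. If $D\ge0$, then for each $n$ the sets $Q^*_{qk}$ of the active eddies with $q\ge n$ cover $A(t)$. The $d$-th powers of their diameters add up to at most $(9L)^d\sum_{q\ge n}2^{-qd}N_q(t)$, which tends to zero as $n\to\infty$. Hence $\dim_{\mathcal H}A(t)\le d$, and we let $d\downarrow D$ along a sequence.
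\end{proof}

\section{Accumulation of the energy flux}

The fields of interest in \cite{cs} are weak solutions $u\in C_w([0,T];L^2(\T^3_L))$ of the Euler equations
\[
\partial_tu+(u\cdot\nabla)u=-\nabla P+f,\qquad\nabla\cdot u=0,
\]
which satisfy the Onsager-critical condition
\begin{equation}\label{e:ons}
\e=\limsup_{q\to\infty}\la_q\av{|u_q|^3}<\infty .
\end{equation}
As noted there, the equations serve only to motivate the definition of the flux, so we continue to work with a general field. Since each $\|u_q\|_3$ is finite, \eqref{e:ons} is equivalent to
\[
\ebar=\sup_{q\ge-1}\la_q\|u_q\|_3^3<\infty .
\]

\subsection{The flux through a given set}

For $q\ge1$ the flux density of \cite{cs} is
\[
\pi_q=\sum_{\substack{p'\ge q-1,\ p''\ge q,\ p'''<q\\|p'-p''|<2}}(u_{p'}\otimes u_{p''}):\nabla u_{p'''},
\]
where $(a\otimes b):\nabla c=\sum_{i,j}a_ib_j\partial_ic_j$. Summing first over $p'$ and $p'''$, we can write it as
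\begin{equation}\label{e:pi}
\pi_q=\sum_{p\ge q}(v_p\otimes u_p):\nabla u_{<q},\qquad v_p=u_{p-1}+u_p+u_{p+1}.
\end{equation}
The computation below, with $E=\Omega_T$, shows in particular that the series converges absolutely in $L^1(\Omega_T)$.

\begin{lemma}\label{l:flux}
Suppose \eqref{e:ons} holds. For every measurable $E\subset\Omega_T$ and every $q\ge1$,
\[
\av{\one_E|\pi_q|}\lesssim\ebar^{\,2/3}\sup_{p\ge q}\la_p^{1/3}\|\one_Eu_p\|_3 .
\]
\end{lemma}

\begin{proof}
By the definition of $\ebar$ and \eqref{e:bern},
\[
\|v_p\|_3\lesssim\ebar^{\,1/3}\la_p^{-1/3},\qquad
\|\nabla u_{<q}\|_3\lesssim\sum_{p<q}\ebar^{\,1/3}\la_p^{2/3}\lesssim\ebar^{\,1/3}\la_q^{2/3}.
\]
H\"older's inequality in \eqref{e:pi} now gives
\[
\av{\one_E|\pi_q|}\le\sum_{p\ge q}\|v_p\|_3\,\|\one_Eu_p\|_3\,\|\nabla u_{<q}\|_3
\lesssim\ebar^{\,2/3}\sum_{p\ge q}2^{-2(p-q)/3}\,\la_p^{1/3}\|\one_Eu_p\|_3,
\]
and it remains to sum the geometric series.
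\end{proof}

\subsection{The flux outside the active regions}

\begin{definition}
The energy flux \emph{accumulates} on a set $F\subset\Omega_T$ if $F$ is the intersection of measurable sets $F_1\supset F_2\supset\cdots$ such that $\av{\one_{F_n^c}|\pi_q|}\to0$ as $q\to\infty$, for each $n$.
\end{definition}

We can now prove the main theorem of \cite{cs}, in quantitative form.

\begin{theorem}\label{t:main}
Suppose $u$ satisfies \eqref{e:ons}. Then
\begin{equation}\label{e:main}
\av{\one_{G_n^c}|\pi_q|}\lesssim\ebar\,\s_q^{1/3}\qquad\text{for all }q\ge n\ge1 .
\end{equation}
Consequently, the energy flux accumulates on $A=\limsup A_q$. This applies in particular to every weak solution $u\in C_w([0,T];L^2(\T^3_L))$ of the Euler equations with $\e<\infty$.
\end{theorem}

\begin{proof}
If $p\ge q\ge n$, then $G_n^c\subset A_p^c$ and $\s_p\le\s_q$. So Lemma~\ref{l:passive} gives $\la_p\|\one_{G_n^c}u_p\|_3^3\le125\,\s_q\ebar$, and Lemma~\ref{l:flux} with $E=G_n^c$ gives \eqref{e:main}. Since $\s_q\to0$ and the sets $G_n$ decrease to $A$, the flux accumulates on $A$.
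\end{proof}

Let us make two comments. First, the derivatives in \eqref{e:speed} played no role. The same proof works when $A_p$ is replaced by its subset $\{|u_p|>125\,\theta_p\}$, which is defined without cubes or atoms.

Second, one may take $n=q$ in \eqref{e:main}, which is not possible in \eqref{e:intro}. If $D<d\le3$, then \eqref{e:measure} gives
\[
\frac{|G_q|}{|\Omega_T|}\lesssim\sum_{p\ge q}\s_p^{-3}2^{p(D_p-3)}\le C(d)\Big(\frac{\ell_q}{L}\Big)^{3-d}.
\]
Thus, up to an error of order $\ebar\s_q^{1/3}$, the flux through the scale $\ell_q$ is carried by a fraction $O((\ell_q/L)^{3-d})$ of the domain. This is a scale-by-scale form of the postulate of the $\beta$-model.

\subsection{Confinement to the singular set}

\begin{definition}
A field $w$ is \emph{regular} if $\la_q\|w_q\|_3^3\to0$. The \emph{singular set} $S$ of $u$ is the complement of the union of all relatively open $U\subset\Omega_T$ such that $\varphi u$ is regular for every scalar $\varphi\in C_0^\infty(U)$.
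\end{definition}

By Lemma~\ref{l:flux}, to discard the flux away from $S$ we need only estimate $u_p$ there. As in \cite{cs}, this is done by commuting a cutoff with the projection \eqref{e:LP}.

\begin{theorem}[{\cite[Theorem 4.5]{cs}}]\label{t:finer}
If $u$ satisfies \eqref{e:ons}, then the energy flux accumulates on $A\cap S$.
\end{theorem}

\begin{proof}
Let $S_n=\{z\in\Omega_T:\dist(z,S)<1/n\}$, with $S_n=\emptyset$ if $S=\emptyset$. The compact set $S_n^c$ does not meet $S$. Hence there are finitely many smooth functions $\varphi_j$ such that each $\varphi_ju$ is regular and $\sum_j|\varphi_j|\ge1$ on $S_n^c$. Note that $\|u\|_3\le\sum_p\|u_p\|_3<\infty$ by \eqref{e:ons}. For smooth $\varphi$, formula \eqref{e:LP} gives
\[
(\varphi u)_p-\varphi u_p=\int_{\R^3}h(y)\,[\varphi(t,x-\ell_py)-\varphi(t,x)]\,u(t,x-\ell_py)\,dy,
\]
so $\|(\varphi u)_p-\varphi u_p\|_3\lesssim\ell_p\|\nabla\varphi\|_\infty\|u\|_3$. Therefore, as $p\to\infty$,
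\[
\la_p^{1/3}\|\one_{S_n^c}u_p\|_3\le\sum_j\la_p^{1/3}\|(\varphi_ju)_p\|_3+O(\la_p^{-2/3})\to0 .
\]
Lemma~\ref{l:flux} yields $\av{\one_{S_n^c}|\pi_q|}\to0$ as $q\to\infty$. Together with \eqref{e:main} this shows that $\av{\one_{(G_n\cap S_n)^c}|\pi_q|}\to0$. Since $S$ is closed, the sets $G_n\cap S_n$ decrease to $A\cap S$.
\end{proof}

\section{An example}\label{s:ex}

We conclude by showing that the two sides of \eqref{e:main} can be comparable when $n=q$. Take $L=T=1$, fix $q\ge1$ with $\s_q\le1$, and write $\la=2^q$. For $0<\delta\le1/2$ let $a(t)=\delta^{-2}$ if $t\le\delta^6$, and $a(t)=\delta$ otherwise. Consider the divergence-free field
\[
u=(0,\ \sin\pi\la x_1,\ \sin\pi\la x_2)+a(t)\,(0,\ 0,\ \sin2\pi\la x_1).
\]
The first summand is $u_{q-1}$, the second is $u_q$, and all other $u_p$ vanish. In particular $G_q=A_q$. Since $\int_0^1a^3\,dt\sim1$ and $\int_0^1a^2\,dt\sim\delta^2$, we have $\ebar\sim\la$ and $\theta_q\sim\s_q\delta^{-2}$. On the other hand, $s_{qk}(t)\lesssim\delta$ for $t>\delta^6$. So if $\delta=c\,\s_q^{1/3}$, with a small $c>0$ depending only on $\eta$ and $M$, no eddy of generation $q$ is active after time $\delta^6$. From \eqref{e:pi},
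\[
\pi_q=\pi\la\,a(t)\sin(\pi\la x_1)\sin(2\pi\la x_1)\cos(\pi\la x_2),
\]
and hence $\av{\one_{G_q^c}|\pi_q|}\gtrsim\la\delta\sim\ebar\,\s_q^{1/3}$. Thus no higher power of $\s_q$ can appear in \eqref{e:main} with a constant independent of $u$, $n$, and $q$. The example concerns general fields, and it leaves open whether the Euler equations force a faster rate.

\end{document}
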